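\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\ty}{\widetilde{y}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Chamber Ansatz for the birational $R$-matrix}
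\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} We give a closed formula, in lowest terms, for the action
of an arbitrary permutation through the birational $R$-matrix. This solves a
problem of Chepuri and Lin. The formula is built from irreducible polynomials
attached to Young diagrams, whose coefficients are dimensions of generalized
eigenspaces of Capelli operators in positive characteristic.

\textbf{MSC2020 Mathematics Subject Classifications:} 05E10, 05E05, 16T25.
\end{abstract}

\tableofcontents

\section*{***}

The \emph{birational $R$-matrix} is a subtraction-free map that moves two
$n$-tuples past each other. It lifts the combinatorial $R$-matrix of one-row
crystals \cite{HHIKTT01,Yamada01}, it governs factorizations of totally
nonnegative elements of loop groups \cite{LamPyl12}, and it occurs in the
theory of $\gamma$-functions \cite{BraKaz00} and of discrete Painlev\'e
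equations \cite{KaNoYa02}. Since it is an involution and satisfies the braid
relations, it makes the symmetric group $\mathfrak{S}_m$ act on lists
$(x_1,\ldots,x_m)$ of $n$-tuples. A simple transposition acts by a short
formula. A longer permutation acts by a tower of nested fractions, in which
much cancellation takes place.

The Main Problem of Chepuri and Lin \cite[\S 1]{CheLin20} asks for the result
of applying an arbitrary permutation, written explicitly as a rational function
of the original variables. They pose it as the loop group analogue of the
question that Berenstein, Fomin and Zelevinsky answered with their
\emph{Chamber Ansatz} \cite{BeFoZe96}. Lam and Pylyavskyy
\cite[Lemma 3.1]{LamPyl13} had computed what happens to one tuple that is
moved past several others. Chepuri and Lin completed this case and its mirror
image, and went on to transpositions and some permutations close to them. We
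know of no further cases in the literature. In particular, their formulas do
not cover the permutation $3412$, which moves two tuples past two others.

Here we solve the problem for all permutations and all $m$ and $n$. A subset
$S\subseteq\{1,\ldots,m\}$ determines a Young diagram $\lambda(S)$. We define
$\Omega_S$ to be a generating function for the semistandard tableaux of this
shape, multiplied by one binomial for each cell. Theorem \ref{thm.main} writes
every entry of the permuted list as a variable times a ratio of four
$\Omega$'s. It also shows that each $\Omega_S$ is a polynomial with
nonnegative coefficients, and is irreducible unless it equals $1$, so that
nothing further can be cancelled. A finite determinantal expression for
$\Omega_S$ is given in Proposition \ref{prop.det}, and a piecewise-linear
version of the formula in Corollary \ref{cor.trop}. In all previously known
cases, the diagrams involved are hooks.

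The proof has two halves. The first is linear algebra. It starts from the
description of the $R$-matrix as a gauge transformation of bidiagonal matrices,
which is due to Kajiwara, Noumi and Yamada \cite{KaNoYa02,NouYam04}. The idea
of expressing such a Weyl group action by Jacobi--Trudi determinants with hook
normalizations goes back to Yamada \cite{Yamada98}, who treated a different,
additive action. A formula of this type for the $q$-Okamoto polynomials was
announced in \cite{KaNoYa01}, and related determinants appear in Frieden's
alternant formula for loop Schur functions \cite{Friede15}.

The second half explains why the coefficients of $\Omega_S$ are nonnegative. We
realize the tableaux as the joint spectrum of commuting differential operators
and reduce modulo a prime. This identifies each coefficient with the dimension
of an explicit vector space (Theorem \ref{thm.dim}). Nonnegativity by itself
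should also be obtainable from the cluster realization of the $R$-matrix
\cite{InLaPy16} and the positivity theorem \cite{LeeSch15}; we use neither. We
do not have a rule that counts each coefficient by a set of combinatorial
objects (see Question \ref{quest.count}).

\section{\label{sect.not}Notations}

The following notations are in force throughout.

\begin{itemize}
\item We write $\NN$ for the set of nonnegative integers and $[k]$ for
$\{1,\ldots,k\}$. We fix integers $n\geq2$ and $m\geq1$. The transposition
$(c,c+1)\in\mathfrak{S}_m$ is called $s_c$.

\item The entries of an $n$-tuple $a$ are written $a^{(r)}$, where $r\in\ZZ$ is
read modulo $n$. We set $\pi(a)=a^{(1)}\cdots a^{(n)}$. A function on $\ZZ$ is
\emph{periodic} if it is invariant under $r\mapsto r+n$.

\item We let $x=(x_1,\ldots,x_m)$ be a list of $n$-tuples whose entries
$x_i^{(r)}$ are $mn$ independent indeterminates. We abbreviate
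\[
\pi_i=\pi(x_i),\qquad q_c^{(r)}=\frac{x_{c+1}^{(r)}}{x_c^{(r)}},\qquad
\theta_c=\frac{\pi_{c+1}}{\pi_c}=q_c^{(1)}\cdots q_c^{(n)}.
\]

\item The ring of Laurent polynomials over $\QQ$ in the $x_i^{(r)}$ is called
$R$. It is also the ring of Laurent polynomials in the $x_1^{(r)}$ and the
$q_c^{(r)}$.

\item We grade $R$ by \emph{height}, giving $x_i^{(r)}$ the height $i$. Let
$\widehat{R}$ consist of the formal sums $\sum_{j\geq j_0}f_j$ in which
$f_j\in R$ is homogeneous of height $j$. This is an integral domain. Its field
of fractions, in which we shall compute, contains all rational functions of
$x$.

\item A rational function is \emph{positive} if it is a ratio of two nonzero
polynomials with nonnegative coefficients.

\item A partition $\lambda$ is identified with its diagram
$\{(i,j)\mid 1\leq j\leq\lambda_i\}$. A \emph{corner} is a cell whose removal
leaves a diagram. We let $\SSYT(\lambda)$ be the set of all fillings $T$ of
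$\lambda$ by positive integers (with no upper bound) that increase weakly along
rows and strictly down columns.

\item Rows and columns of a determinant are always listed in increasing order
of their indices.
\end{itemize}

\section{\label{sect.thm}The theorem}

We use the conventions of \cite{CheLin20} for the $R$-matrix.

\begin{definition}
\label{def.R}For two $n$-tuples $a$ and $b$ of positive rational functions, set
\[
\kappa_r(a,b)=\sum_{h=0}^{n-1}b^{(r+1)}\cdots b^{(r+h)}\cdot
a^{(r+h+1)}\cdots a^{(r+n-1)}.
\]
The \emph{birational $R$-matrix} $\eta$ sends $(a,b)$ to $(b',a')$, where
\[
b'^{(r)}=b^{(r+1)}\frac{\kappa_{r+1}(a,b)}{\kappa_r(a,b)},\qquad
a'^{(r)}=a^{(r-1)}\frac{\kappa_{r-1}(a,b)}{\kappa_r(a,b)}.
\]
For $c\in[m-1]$, the map $\eta_c$ applies $\eta$ to the tuples in positions $c$
and $c+1$ of a list. For $w=s_{c_1}\cdots s_{c_\ell}\in\mathfrak{S}_m$, we set
\[
x^w=\left(\eta_{c_\ell}\circ\cdots\circ\eta_{c_1}\right)(x).
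\]
\end{definition}

It is known that $x^w$ depends only on $w$ and not on the word
\cite[\S 6]{LamPyl12}; our proof will show this again. Since $\pi(a')=\pi(a)$
and $\pi(b')=\pi(b)$, the list $y=x^w$ satisfies
\begin{equation}
\pi(y_k)=\pi_{w(k)}\qquad\text{for all }k\in[m]. \label{eq.pi}
\end{equation}

\begin{definition}
\label{def.Omega}Let $S=\{v_1>v_2>\cdots>v_k\}$ be a subset of $[m]$, and let
$r\in\ZZ$.

\begin{enumerate}
\item[\textbf{(a)}] Set
\[
\Inv S=\{(u,v)\mid u\in[m]\setminus S,\ v\in S,\ u<v\},\qquad
\Pi_S=\prod_{(u,v)\in\Inv S}(\pi_u-\pi_v).
\]

\item[\textbf{(b)}] Let $\lambda(S)$ be the partition whose $i$-th entry is
$v_i-(k+1-i)$. It has $|\Inv S|$ cells. We say that its cell $(i,j)$ lies on
\emph{diagonal} $k-i+j$. Thus the cells of row $i$ lie on the diagonals
$k+1-i,\ldots,v_i-1$.

\item[\textbf{(c)}] For $c\in[m-1]$ and $e\geq1$, set
\[
\omega_c^{(r)}(e)=\frac{1}{x_c^{(r+c)}}\prod_{h=1}^{e-1}
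\frac{x_{c+1}^{(r+c+h)}}{x_c^{(r+c+h)}}.
\]
The \emph{weight} of $T\in\SSYT(\lambda(S))$ is
$\wt_r T=\prod_{(i,j)\in\lambda(S)}\omega_{k-i+j}^{(r)}(T(i,j))$.

\item[\textbf{(d)}] Set
\[
Z_S^{(r)}=\sum_{T\in\SSYT(\lambda(S))}\wt_r T\qquad\text{and}\qquad
\Omega_S^{(r)}=\Pi_S\cdot Z_S^{(r)}.
\]
These are elements of $\widehat{R}$, because $\omega_c^{(r)}(e)$ has height
$e-1-c$.
\end{enumerate}
\end{definition}

We shall often use the relation
\begin{equation}
\omega_c^{(r)}(e+n)=\theta_c\,\omega_c^{(r)}(e). \label{eq.quasi}
\end{equation}

\begin{example}
\label{exa.cell}If $S=[k]$, then $\lambda(S)$ is empty and $\Omega_S^{(r)}=1$.
If $S=[c-1]\cup\{c+1\}$, then $\lambda(S)$ is one cell on diagonal $c$, and
\eqref{eq.quasi} gives
\[
\Omega_S^{(r)}=\pi_c\left(\omega_c^{(r)}(1)+\cdots+\omega_c^{(r)}(n)\right)
=\kappa_{r+c}(x_c,x_{c+1}).
\]
\end{example}

\begin{theorem}
\label{thm.main}Let $w\in\mathfrak{S}_m$ and $r\in\ZZ$. Write $y=x^w$ and
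$S_k=\{w(1),\ldots,w(k)\}$.

\begin{enumerate}
\item[\textbf{(a)}] For each $k\in[m]$, we have
\[
y_k^{(r+k)}=x_{w(k)}^{(r+w(k))}\cdot
\frac{\Omega_{S_k}^{(r+1)}\ \Omega_{S_{k-1}}^{(r)}}
{\Omega_{S_k}^{(r)}\ \Omega_{S_{k-1}}^{(r+1)}}.
\]

\item[\textbf{(b)}] For each $k\in[m-1]$, we have
\[
\kappa_{r+k}(y_k,y_{k+1})=
\frac{\Omega_{S_k}^{(r)}\ \Omega_{S_{k-1}\cup\{w(k+1)\}}^{(r)}}
{\Omega_{S_{k-1}}^{(r)}\ \Omega_{S_{k+1}}^{(r)}}.
\]

\item[\textbf{(c)}] For each $S\subseteq[m]$, the series $\Omega_S^{(r)}$ is a
homogeneous polynomial of degree $(n-1)|\lambda(S)|$. Its coefficients are
nonnegative integers with sum $n^{|\lambda(S)|}$.

\item[\textbf{(d)}] If $\lambda(S)$ is nonempty, then $\Omega_S^{(r)}$ is
irreducible over $\QQ$. The fraction in part \textbf{(a)} is in lowest terms.
\end{enumerate}
\end{theorem}

The four sets in part \textbf{(b)} label the four chambers around a crossing in
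a wiring diagram, just as in \cite{BeFoZe96}.

\begin{example}
\label{exa.3412}Let $n=2$, $m=4$ and $w=s_2s_1s_3s_2=3412$. Write
$a_i=x_i^{(i)}$ and $b_i=x_i^{(i+1)}$, so that $\pi_i=a_ib_i$. The sets
$S_1=\{3\}$ and $S_2=\{3,4\}$ have the shapes $(2)$ and $(2,2)$, and
\begin{align*}
\Omega_{\{3\}}^{(0)}&=b_1b_2+b_1a_3+a_2a_3+a_3b_3,\\
\Omega_{\{3,4\}}^{(0)}&=\pi_1\pi_2+\pi_3\pi_4+b_1b_2(\pi_3+\pi_4)
+a_3a_4(\pi_1+\pi_2)+2b_1b_2a_3a_4\\
&\qquad+b_1b_2(a_1+b_2)(b_3+a_4)+a_3a_4(b_1+a_2)(a_3+b_4).
\end{align*}
Passing from $r=0$ to $r=1$ interchanges the letters $a$ and $b$. Give the
pairs $(a_i,b_i)$ the values $(1,2),(1,1),(2,1),(1,3)$. Then Theorem
\ref{thm.main} \textbf{(a)} predicts
\[
y_1^{(1)}=2\cdot\frac{5}{10}=1\qquad\text{and}\qquad
y_2^{(2)}=1\cdot\frac{55\cdot10}{70\cdot5}=\frac{11}{7}.
\]
Applying $\eta_2,\eta_1,\eta_3,\eta_2$ in turn does indeed produce the pairs
$(1,2)$, $(\frac{11}{7},\frac{21}{11})$, $(\frac{126}{55},\frac{55}{63})$,
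$(\frac59,\frac95)$.
\end{example}

\section{\label{sect.lin}A periodic linear system}

In this section we attach a linear difference system to a list of tuples. The
$R$-matrix changes this system only by a gauge transformation, and the series
$Z_S^{(r)}$ are minors of a matrix that diagonalizes it.

\subsection{Bidiagonal matrices}

\begin{convention}
\label{conv.tilde}For a list $y=(y_1,\ldots,y_m)$ of $n$-tuples, we write
$\ty_i(r)=y_i^{(r+i)}$. We let $H^y(r)$ be the $m\times m$ matrix with
$\ty_1(r),\ldots,\ty_m(r)$ on the diagonal, with $-1$ in the positions
$(i,i+1)$, and with $0$ elsewhere.
\end{convention}

\begin{lemma}
\label{lem.zero}Let $\alpha,\beta,f$ be periodic functions from $\ZZ$ to a
field such that $\alpha(r)f(r)=\beta(r)f(r+1)$ for all $r$. If
$\alpha(1)\cdots\alpha(n)\neq\beta(1)\cdots\beta(n)$, then $f=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.zero}.]
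Using the equation $n$ times, we find
$\alpha(1)\cdots\alpha(n)f(r)=\beta(1)\cdots\beta(n)f(r+n)$, and
$f(r+n)=f(r)$.
\end{proof}

The next lemma is known. A subtraction-free form of the telescoping in part
\textbf{(b)} is \cite[Lemma 3.12 (e)]{Grinbe21}, and part \textbf{(c)} is the
gauge description from \cite{KaNoYa02,NouYam04}. We prove it in our
conventions.

\begin{lemma}
\label{lem.gauge}Let $y$ be a list of $m$ tuples of positive rational
functions. Let $c\in[m-1]$. Set $\alpha=\ty_c$, $\beta=\ty_{c+1}$ and
$K(r)=\kappa_{r+c}(y_c,y_{c+1})$.

\begin{enumerate}
\item[\textbf{(a)}] The map $\eta_c$ replaces $\ty_c(r)$ and $\ty_{c+1}(r)$ by
\[
\beta'(r)=\beta(r)\frac{K(r+1)}{K(r)}\qquad\text{and}\qquad
\alpha'(r)=\alpha(r)\frac{K(r)}{K(r+1)},
\]
respectively.

\item[\textbf{(b)}] We have
$\alpha(r)K(r)-\beta(r)K(r+1)=\pi(y_c)-\pi(y_{c+1})$.

\item[\textbf{(c)}] There is a periodic family of lower unitriangular matrices
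$G(r)$ such that $H^{\eta_c(y)}(r)\,G(r)=G(r+1)\,H^y(r)$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.gauge}.]
\textbf{(a)} This is Definition \ref{def.R} in the notation of Convention
\ref{conv.tilde}.

\textbf{(b)} For $0\leq h\leq n$, set
$p_h=\beta(r)\cdots\beta(r+h-1)\cdot\alpha(r+h+1)\cdots\alpha(r+n)$. Then
$\alpha(r)K(r)=p_0+\cdots+p_{n-1}$ and $\beta(r)K(r+1)=p_1+\cdots+p_n$. The
difference is $p_0-p_n=\pi(y_c)-\pi(y_{c+1})$.

\textbf{(c)} Set $\gamma(r)=(\pi(y_{c+1})-\pi(y_c))/K(r)$. Let $G(r)$ be the
identity matrix with the extra entry $\gamma(r)$ in position $(c+1,c)$. The two
sides of the claim agree trivially outside the positions $(c,c)$, $(c+1,c)$ and
$(c+1,c+1)$. In these positions, the claim reads
\[
\beta'(r)-\gamma(r)=\alpha(r),\qquad
\alpha'(r)\gamma(r)=\gamma(r+1)\alpha(r),\qquad
\alpha'(r)=\beta(r)-\gamma(r+1).
\]
The middle equality follows from \textbf{(a)}. The other two follow from
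\textbf{(a)} and \textbf{(b)}.
\end{proof}

\subsection{The matrix $E(r)$ and its minors}

\begin{definition}
\label{def.E}For $u\leq v$ in $[m]$, set
\[
E_{u,v}(r)=\sum_{1\leq e_u\leq\cdots\leq e_{v-1}}\ \prod_{c=u}^{v-1}
\omega_c^{(r)}(e_c),\qquad
\overline{\sigma}_{u,v}^{(r)}=\sideset{}{'}\sum_{e_u,\ldots,e_{v-1}}\
\prod_{c=u}^{v-1}\pi_c\,\omega_c^{(r)}(e_c).
\]
The primed sum runs over the $n^{v-u}$ sequences with $0\leq e_c-e_{c-1}<n$ for
all $c$, where $e_{u-1}=1$. For $u>v$, both expressions are defined to be $0$.
Thus $E(r)=(E_{u,v}(r))_{u,v\in[m]}$ is upper unitriangular and periodic in
$r$.
\end{definition}

\begin{lemma}
\label{lem.E}Let $r\in\ZZ$.

\begin{enumerate}
\item[\textbf{(a)}] We have
$H^x(r)\,E(r)=E(r+1)\diag(\tx_1(r),\ldots,\tx_m(r))$.

\item[\textbf{(b)}] Each $\overline{\sigma}_{u,v}^{(r)}$ is a polynomial, and
$E_{u,v}(r)=\overline{\sigma}_{u,v}^{(r)}\big/\prod_{c=u}^{v-1}(\pi_c-\pi_v)$.

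\item[\textbf{(c)}] For each $k$-element subset $S$ of $[m]$, we have
$Z_S^{(r)}=\det\left(E_{u,v}(r)\right)_{u\in[k],\,v\in S}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.E}.]
The definition of $\omega_c^{(r)}(e)$ can be rewritten as
\begin{equation}
\omega_c^{(r)}(e)=\frac{\tx_{c+1}(r)\cdots\tx_{c+1}(r+e-2)}
{\tx_c(r)\cdots\tx_c(r+e-1)}. \label{eq.omega}
\end{equation}

\textbf{(a)} We must show that
\[
\tx_u(r)E_{u,v}(r)=E_{u+1,v}(r)+\tx_v(r)E_{u,v}(r+1),
\]
where $E_{m+1,v}(r)=0$. This is clear for $u\geq v$, so let $u<v$. The terms of
$E_{u,v}(r)$ with $e_u=1$ sum to $E_{u+1,v}(r)/\tx_u(r)$. In each remaining
term, all $e_c$ are at least $2$, and \eqref{eq.omega} gives
\[
\omega_c^{(r)}(e_c)=\frac{\tx_{c+1}(r)}{\tx_c(r)}\,\omega_c^{(r+1)}(e_c-1).
\]
Hence the remaining terms sum to $\tx_v(r)E_{u,v}(r+1)/\tx_u(r)$.

\textbf{(b)} Let $u\leq v$. By \eqref{eq.omega}, we have
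\[
\prod_{c=u}^{v-1}\omega_c^{(r)}(e_c)=
\frac{\tx_v(r)\cdots\tx_v(r+e_{v-1}-2)}
{\prod_{c=u}^{v-1}\tx_c(r+e_{c-1}-1)\cdots\tx_c(r+e_c-1)}.
\]
If $e_c-e_{c-1}<n$, then the $c$-th factor of the denominator divides $\pi_c$.
So $\overline{\sigma}_{u,v}^{(r)}$ is a polynomial. Raising the difference
$e_c-e_{c-1}$ by $n$, while keeping the other differences fixed, multiplies the
product by $\theta_c\cdots\theta_{v-1}=\pi_v/\pi_c$. Summing these geometric
series yields the formula for $E_{u,v}(r)$.

\textbf{(c)} Consider lattice paths with north and east steps. Give the east
step from $(c,e)$ to $(c+1,e)$ the weight $\omega_c^{(r)}(e)$, and give north
steps the weight $1$. As $h\to\infty$, the total weight of the paths from
$(u,1)$ to $(v,h)$ tends to $E_{u,v}(r)$. By the
Lindstr\"om--Gessel--Viennot lemma, the determinant is the limit of the total
weight of the nonintersecting families whose $i$-th path leads from
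$(k+1-i,1)$ to $(v_i,h)$. Write the ordinates of the east steps of the $i$-th
path into row $i$ of $\lambda(S)$. This is the usual bijection onto the
semistandard tableaux with entries at most $h$
\cite[first proof of Theorem 7.16.1]{Stanle99}. A step that starts at abscissa
$c$ goes to a cell on diagonal $c$, so the weights agree.
\end{proof}

\begin{proposition}
\label{prop.det}For each $k$-element subset $S$ of $[m]$, we have
\[
\Omega_S^{(r)}=\frac{\det\Big(\overline{\sigma}_{u,v}^{(r)}
\prod_{c=1}^{u-1}(\pi_c-\pi_v)\Big)_{u\in[k],\,v\in S}}
{\prod_{v',v\in S;\ v'<v}(\pi_{v'}-\pi_v)}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.det}.]
Multiply column $v$ of the determinant in Lemma \ref{lem.E} \textbf{(c)} by
$\prod_{c<v}(\pi_c-\pi_v)$, and apply Lemma \ref{lem.E} \textbf{(b)}. The
product of these multipliers is $\Pi_S$ times the displayed denominator.
\end{proof}

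In particular, $E_{u,v}(r)$, $Z_S^{(r)}$ and $\Omega_S^{(r)}$ are rational
functions whose denominators are products of differences $\pi_u-\pi_v$. By
\eqref{eq.pi}, we may therefore substitute $x^w$ for $x$ in them.

\subsection{Permuting the columns}

\begin{lemma}
\label{lem.M}Let $w\in\mathfrak{S}_m$ and $y=x^w$. There is a periodic family
of invertible upper triangular $m\times m$ matrices $M(r)$ with the following
properties.

\begin{enumerate}
\item[\textbf{(a)}] For all $i,k\in[m]$, we have (with $M_{m+1,k}=0$)
\begin{equation}
\ty_i(r)M_{i,k}(r)-M_{i+1,k}(r)=M_{i,k}(r+1)\,\tx_{w(k)}(r). \label{eq.M}
\end{equation}

\item[\textbf{(b)}] For each $k$-element subset $J$ of $[m]$, the minor of
$M(r)$ with rows $[k]$ and columns $J$ is $\varepsilon(J)Z_{w(J)}^{(r)}$. Here
$\varepsilon(J)$ is $-1$ raised to the number of pairs $j<j'$ in $J$ with
$w(j)>w(j')$.
\end{enumerate}
\end{lemma}

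\begin{proof}[Proof of Lemma \ref{lem.M}.]
Apply Lemma \ref{lem.gauge} \textbf{(c)} once for each letter of a word for
$w$, and multiply the resulting matrices. We obtain a periodic family of lower
unitriangular matrices $G(r)$ with $H^y(r)G(r)=G(r+1)H^x(r)$. Let the $k$-th
column of $M(r)$ be the $w(k)$-th column of $G(r)E(r)$. Then $M(r)$ is
invertible, and \textbf{(a)} follows from Lemma \ref{lem.E} \textbf{(a)}. Left
multiplication by $G(r)$ preserves all minors with row set $[k]$. Hence
\textbf{(b)} follows from Lemma \ref{lem.E} \textbf{(c)}.

It remains to show that $M_{i,k}=0$ for $i>k$. Use downward induction on $i$.
If $M_{i+1,k}=0$, then \eqref{eq.M} is an equation of the kind considered in
Lemma \ref{lem.zero}. By \eqref{eq.pi}, the two products in that lemma are
$\pi_{w(i)}$ and $\pi_{w(k)}$. They are distinct, so $M_{i,k}=0$.
\end{proof}

\begin{proposition}
\label{prop.ab}Parts \textbf{(a)} and \textbf{(b)} of Theorem \ref{thm.main}
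hold.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.ab}.]
Take $M(r)$ from Lemma \ref{lem.M}. Its leading principal minors show that
\begin{equation}
M_{k,k}(r)=\frac{\varepsilon([k])\,Z_{S_k}^{(r)}}
{\varepsilon([k-1])\,Z_{S_{k-1}}^{(r)}}, \label{eq.Mkk}
\end{equation}
and the case $i=k$ of \eqref{eq.M} says that
\begin{equation}
\ty_k(r)M_{k,k}(r)=M_{k,k}(r+1)\,\tx_{w(k)}(r). \label{eq.diag}
\end{equation}
Together these give part \textbf{(a)} with $Z$ in place of $\Omega$. The
factors $\Pi_S$ do not depend on $r$, so part \textbf{(a)} itself follows.

For part \textbf{(b)}, write $I=S_{k-1}$, $a=w(k)$ and $b=w(k+1)$. Abbreviate
$I\cup\{a\}$ as $Ia$, and so on. Set $f(r)=M_{k,k+1}(r)/M_{k+1,k+1}(r)$. Divide
the equation \eqref{eq.M} for the position $(k,k+1)$ by $M_{k+1,k+1}(r)$, and
use \eqref{eq.diag} for $k+1$. The result is
\[
\ty_k(r)f(r)-\ty_{k+1}(r)f(r+1)=1.
\]
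By Lemma \ref{lem.zero}, this equation has at most one periodic solution. Lemma
\ref{lem.gauge} \textbf{(b)} supplies one, and so
\[
\kappa_{r+k}(y_k,y_{k+1})=(\pi_a-\pi_b)f(r).
\]
On the other hand, Lemma \ref{lem.M} \textbf{(b)} for $J=[k-1]\cup\{k+1\}$ and
\eqref{eq.Mkk} yield
\[
f(r)=\frac{\varepsilon([k])\,\varepsilon(J)}
{\varepsilon([k-1])\,\varepsilon([k+1])}\cdot
\frac{Z_{Ia}^{(r)}Z_{Ib}^{(r)}}{Z_I^{(r)}Z_{Iab}^{(r)}}
=\sgn(b-a)\,\frac{Z_{Ia}^{(r)}Z_{Ib}^{(r)}}{Z_I^{(r)}Z_{Iab}^{(r)}}.
\]
Finally, for $u<v$, the exponent of $\pi_u-\pi_v$ in $\Pi_S$ is
$(1-\mathbf{1}_S(u))\mathbf{1}_S(v)$. So every pair other than $\{a,b\}$
cancels from $\Pi_{Ia}\Pi_{Ib}/(\Pi_I\Pi_{Iab})$, and this ratio equals
$\sgn(b-a)(\pi_a-\pi_b)$. Combining the last three formulas proves part
\textbf{(b)}.
\end{proof}

The same matrices tell us what happens when a cell is added to $\lambda(S)$.
From now on, we write $K_c(r)=\kappa_{r+c}(x_c,x_{c+1})$.

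\begin{lemma}
\label{lem.rec}Let $c\in[m-1]$ and $S\subseteq[m]$ satisfy $c\in S$ and
$c+1\notin S$. Then
\[
\Omega_{s_c(S)}^{(r)}(x)=K_c(r)\cdot\Omega_S^{(r)}(\eta_c(x)).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.rec}.]
Apply Lemma \ref{lem.M} to $w=s_c$ and $y=\eta_c(x)$. Let $\Delta(r)$ be the
diagonal part of $M(r)$. By \eqref{eq.M} and \eqref{eq.diag}, the upper
unitriangular matrices $E'(r)=M(r)\Delta(r)^{-1}$ satisfy
\[
H^y(r)E'(r)=E'(r+1)\diag(\ty_1(r),\ldots,\ty_m(r)).
\]
This equation has only one periodic upper unitriangular solution. Indeed, the
difference of two solutions vanishes on and below the diagonal, and Lemma
\ref{lem.zero} shows that it vanishes in each column from the diagonal upwards.
By Lemma \ref{lem.E} \textbf{(a)}, it follows that $E'(r)$ is obtained from
$E(r)$ by substituting $y$ for $x$.

By \eqref{eq.Mkk} and Example \ref{exa.cell}, the $c$-th diagonal entry of
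$\Delta(r)$ is $K_c(r)/(\pi_c-\pi_{c+1})$, and the $k$-th is $1$ for
$k\notin\{c,c+1\}$. Also $\varepsilon(S)=1$. Taking the minor of $E'(r)$ with
rows $[|S|]$ and columns $S$, we thus get
\[
Z_S^{(r)}(y)=\frac{\pi_c-\pi_{c+1}}{K_c(r)}\,Z_{s_c(S)}^{(r)}(x).
\]
The set $\Inv s_c(S)$ consists of $(c,c+1)$ and the pairs $(s_c(u),s_c(v))$
with $(u,v)\in\Inv S$. Hence $\Pi_{s_c(S)}(x)=(\pi_c-\pi_{c+1})\Pi_S(y)$, and
the lemma follows.
\end{proof}

The cell $(i,\lambda_i)$ is a corner of $\lambda=\lambda(S)$ exactly when
$v_i>1$ and $v_i-1\notin S$. It then lies on diagonal $c=v_i-1$, and removing
it turns $\lambda(S)$ into $\lambda(s_c(S))$. So Lemma \ref{lem.rec} allows us
to argue by induction on $|\lambda(S)|$.

\section{\label{sect.pf}Proof of the main theorem}

What remains to be proved are the claims about $\Omega_S^{(r)}$ itself.

\subsection{\label{subsect.cap}Capelli operators on a Ferrers board}

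We need three classical facts. For integers $0<\beta_1<\cdots<\beta_d$, let
$W(\beta)$ be the irreducible representation of $\gl_d(\QQ)$ with highest
weight $(\beta_d-d,\ldots,\beta_2-2,\beta_1-1)$. Set $\beta_{d+1}=\infty$. For
$d=0$, we let $W(\beta)=\QQ$.

\begin{itemize}
\item \emph{Branching rule} \cite[\S 8.1]{GooWal09}. The restriction of
$W(\beta)$ to $\gl_{d-1}$ is the direct sum of the $W(\beta')$ with
$\beta_i\leq\beta_i'<\beta_{i+1}$ for all $i\in[d-1]$, each taken once.

\item \emph{Pieri rule} \cite[\S 9.2]{GooWal09}. The representation
$W(\beta)\otimes\operatorname{Sym}(\QQ^d)$ is the direct sum of the $W(\beta')$
with $\beta_i\leq\beta_i'<\beta_{i+1}$ for all $i\in[d]$, each taken once.

\item \emph{Capelli's determinant} \cite{HowUme91}. Let $D_{a,b}$ be the
standard basis of $\gl_d$, and let $t$ be an indeterminate. The expression
\begin{equation}
\sum_{g\in\mathfrak{S}_d}\sgn(g)\prod_{b=1}^{d}
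\left(D_{g(b),b}+(t+d+1-b)\,\delta_{g(b),b}\right), \label{eq.cap}
\end{equation}
with the factors multiplied from left to right, acts on $W(\beta)$ as the
scalar $\prod_{i=1}^d(t+\beta_i)$.
\end{itemize}

Note also that $D_{1,1}+\cdots+D_{d,d}$ acts on $W(\beta)$ as the scalar
$\sum_i(\beta_i-i)$.

\begin{convention}
In Subsections \ref{subsect.cap} and \ref{subsect.modp}, we fix
$S=\{v_1>\cdots>v_k\}$ and write $\lambda=\lambda(S)$. We let $\lambda^c$ be
the set of cells of $\lambda$ on diagonal $c$.
\end{convention}

\begin{definition}
\label{def.A}Let $A=\ZZ[z_{u,v}\mid(u,v)\in\Inv S]$. We grade $A$ by
$\ZZ^{m-1}$: the $c$-th component of the degree of a monomial is its total
degree in the variables $z_{u,v}$ with $u\leq c<v$.

For $0\leq c\leq m$, let $d_c$ be the number of elements of $S$ larger than
$c$. The operators
\[
D_{a,b}^c=\sum_{u\in[c]\setminus S}z_{u,v_a}\frac{\partial}{\partial z_{u,v_b}}
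\qquad(a,b\in[d_c])
\]
define an action of $\gl_{d_c}$ on $A$. Let $C_c(t)$ be the expression
\eqref{eq.cap} formed from them. It is a polynomial in $t$ whose coefficients
are $\ZZ$-linear operators on $A$. Finally, set
$\varphi_c(t)=\prod_{i=1}^{k-c}(t+i)$, which is $1$ when $c\geq k$.
\end{definition}

\begin{proposition}
\label{prop.basis}The vector space $A\otimes\QQ$ has a basis
$(f_T)_{T\in\SSYT(\lambda)}$ of homogeneous elements such that, for all
$c\in[m-1]$,
\[
(\deg f_T)_c=\sum_{(i,j)\in\lambda^c}(T(i,j)-i)\qquad\text{and}\qquad
C_c(t)f_T=\varphi_c(t)\prod_{(i,j)\in\lambda^c}(t+T(i,j))\cdot f_T.
\]
In particular, the coefficients of all the $C_c(t)$ commute with each other and
preserve the grading.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.basis}.]
Let $A_c=\QQ[z_{u,v}\mid(u,v)\in\Inv S,\ u\leq c]$. Call a sequence
$(\beta^0,\ldots,\beta^c)$ of tuples $\beta^h\in\ZZ^{d_h}$ \emph{admissible} if
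$\beta^0=(1,\ldots,k)$ and
\begin{equation}
\beta_i^{h-1}\leq\beta_i^h<\beta_{i+1}^{h-1}\qquad\text{for all }h\in[c]
\text{ and }i\in[d_h]. \label{eq.adm}
\end{equation}

\begin{quote}
\textit{Claim 1:} The space $A_c$ is a direct sum with one summand for each
admissible sequence $(\beta^0,\ldots,\beta^c)$. Under the operators
$D_{a,b}^c$, this summand is isomorphic to $W(\beta^c)$. For each $h\leq c$,
the operators $C_h(t)$ and $\sum_aD_{a,a}^h$ act on it as the scalars
$\prod_i(t+\beta_i^h)$ and $\sum_i(\beta_i^h-i)$.
\end{quote}

[\textit{Proof of Claim 1:} For $c=0$, the space $A_0=\QQ$ is the trivial
representation. Let $c\geq1$, and assume the claim for $c-1$.

If $c\in S$, then $A_c=A_{c-1}$ and $d_c=d_{c-1}-1$, and
$D_{a,b}^c=D_{a,b}^{c-1}$ for $a,b\in[d_c]$. We split each old summand by the
branching rule.

If $c\notin S$, then $d_c=d_{c-1}$ and
$A_c=A_{c-1}\otimes\QQ[z_{c,v_1},\ldots,z_{c,v_{d_c}}]$. The operators
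$D_{a,b}^c$ give the tensor product action, and the second factor is
$\operatorname{Sym}(\QQ^{d_c})$. We tensor each old summand with this factor
and split the result by the Pieri rule. The operators with $h<c$ act on the
first factor only.

In both cases, the new summands are indexed by the tuples $\beta^c$ satisfying
\eqref{eq.adm}. The operators with $h<c$ keep their scalar values, and those
with $h=c$ act as stated by the facts recalled above.]

We have $A_m=A\otimes\QQ$ and $d_m=0$, so the summands for $c=m$ are lines. By
induction on $h$, the inequalities \eqref{eq.adm} force $\beta_i^h=i$ whenever
$i\leq k-h$. The other pairs $(h,i)$, namely those with $k-i<h<v_i$, correspond
to the cells $(i,h-k+i)$ of $\lambda$. Put $T(i,j)=\beta_i^{k-i+j}$. The
remaining inequalities in \eqref{eq.adm} then say that $T(i,1)\geq i$, that the
rows of $T$ increase weakly, and that its columns increase strictly. This means
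precisely that $T\in\SSYT(\lambda)$. Let $f_T$ span the corresponding line.
Since $\sum_aD_{a,a}^c$ multiplies each monomial by the $c$-th component of its
degree, Claim 1 gives both formulas.
\end{proof}

\subsection{\label{subsect.modp}Reduction modulo a prime}

Fix a prime $p\geq n$ and an integer $r$. Let $I$ be the ideal of $A/pA$
generated by all $z_{u,v}^p$, and set
\[
\overline{A}=(A/pA)/I=\FF_p[z_{u,v}]\big/\left(z_{u,v}^p\right).
\]
In characteristic $p$, multiplication by $z_{u,v}^p$ commutes with all partial
derivatives. Hence the $C_c(t)$ act on the finite-dimensional graded space
$\overline{A}$.

\begin{definition}
\label{def.type}A \emph{type} is a pair $(\nu,\ell)$ with
$\nu\in\NN^{[m-1]\times[n]}$ and $\ell\in\ZZ^{m-1}$ such that
$\sum_a\nu_{c,a}=|\lambda^c|$ for each $c$.

\begin{enumerate}
\item[\textbf{(a)}] Given $T\in\SSYT(\lambda)$, write each entry of $T$ as
$a+nb$ with $a\in[n]$ and $b\in\NN$. Let $\nu_{c,a}$ be the number of entries
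on diagonal $c$ with a given $a$, and let $\ell_c$ be the sum of the $b$'s on
that diagonal. We call $(\nu,\ell)$ the \emph{type of $T$}.

\item[\textbf{(b)}] To a type we attach the Laurent monomial
\[
\mathbf{x}^{\nu,\ell}=\prod_{(u,v)\in\Inv S}\pi_u\cdot\prod_{c=1}^{m-1}
\Big(\theta_c^{\ell_c}\prod_{a=1}^n\omega_c^{(r)}(a)^{\nu_{c,a}}\Big).
\]

\item[\textbf{(c)}] Let $B$ be either $A/pA$ or $\overline{A}$. Consider the
homogeneous component of $B$ whose degree $\delta$ is given by
\[
\delta_c=p\ell_c+\sum_{a=1}^na\,\nu_{c,a}-\sum_{(i,j)\in\lambda^c}i.
\]
Let $B[\nu,\ell]$ be the set of vectors in this component that are killed by a
power of each coefficient of each of the polynomials
\[
C_c(t)-\varphi_c(t)\prod_{a=1}^n(t+a)^{\nu_{c,a}}\qquad(c\in[m-1]).
\]
\end{enumerate}
\end{definition}

Distinct types have distinct monomials. Indeed, the ratios
$\omega_c^{(r)}(a)/\omega_c^{(r)}(1)$ for $2\leq a\leq n$, together with
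$\theta_c$, are the $n$ nonempty initial subproducts of
$q_c^{(r+c+1)}\cdots q_c^{(r+c+n)}$, so they are multiplicatively independent.

\begin{lemma}
\label{lem.count}The dimension of $(A/pA)[\nu,\ell]$ is the number of tableaux
in $\SSYT(\lambda)$ of type $(\nu,\ell)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.count}.]
Let $\delta$ be as in Definition \ref{def.type} \textbf{(c)}. The component
$A_\delta$ is a free $\ZZ$-module of finite rank. Order the vectors $f_T$ of
degree $\delta$ arbitrarily, and intersect the flag that they span with
$A_\delta$. The successive quotients are free of rank $1$. Hence $A_\delta$ has
a basis in which all our operators are triangular, with the eigenvalues from
Proposition \ref{prop.basis} on the diagonal.

Reduce these commuting triangular matrices modulo $p$. We see that
$\dim(A/pA)[\nu,\ell]$ is the number of $T$ with $\deg f_T=\delta$ and
\[
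\prod_{(i,j)\in\lambda^c}(t+T(i,j))=\prod_{a=1}^n(t+a)^{\nu_{c,a}}
\qquad\text{in }\FF_p[t]\text{ for all }c.
\]
The numbers $1,\ldots,n$ are distinct modulo $p$. So the last condition says
that every entry on diagonal $c$ has the form $a+pb$ with $a\in[n]$ and
$b\in\NN$, and that each $a$ occurs $\nu_{c,a}$ times there. The condition
$\deg f_T=\delta$ then says that the $b$'s on diagonal $c$ sum to $\ell_c$.

The map $a+pb\mapsto a+nb$ is an increasing bijection from the numbers of this
form onto the positive integers. Applying it to all entries matches the
tableaux just counted with the tableaux of type $(\nu,\ell)$.
\end{proof}

\begin{theorem}
\label{thm.dim}For every prime $p\geq n$, we have
\[
\Omega_S^{(r)}=\sum_{(\nu,\ell)\text{ a type}}
\dim\overline{A}[\nu,\ell]\cdot\mathbf{x}^{\nu,\ell}.
\]
In particular, $\Omega_S^{(r)}$ is a polynomial with nonnegative integer
coefficients.
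\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.dim}.]
Filter $A/pA$ by the powers of $I$. This filtration is finite in each degree.
The quotient $I^h/I^{h+1}$ is the direct sum of the spaces $\mu^p\overline{A}$,
where $\mu$ runs over the monomials of total degree $h$ in the $z_{u,v}$.
Multiplication by $\mu^p$ commutes with the $C_c(t)$. It shifts the degree by
$p\deg\mu$, and so it shifts $\ell$ by $\deg\mu$.

Write $\theta^\ell=\prod_c\theta_c^{\ell_c}$, and note that
$\theta^{\deg z_{u,v}}=\theta_u\cdots\theta_{v-1}=\pi_v/\pi_u$. Dimensions of
generalized eigenspaces are additive along filtrations. Thus, for each $\nu$,
\[
\sum_\ell\dim(A/pA)[\nu,\ell]\,\theta^\ell=
\frac{\sum_\ell\dim\overline{A}[\nu,\ell]\,\theta^\ell}
{\prod_{(u,v)\in\Inv S}(1-\pi_v/\pi_u)}.
\]
Multiply by $\prod_{c,a}\omega_c^{(r)}(a)^{\nu_{c,a}}$ and sum over the
finitely many $\nu$. By \eqref{eq.quasi} and Lemma \ref{lem.count}, the left
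side becomes $Z_S^{(r)}$. Multiplying by $\Pi_S$ now gives the formula.

Since $\overline{A}$ is finite-dimensional, $\Omega_S^{(r)}$ is a Laurent
polynomial. By Proposition \ref{prop.det} and Lemma \ref{lem.E} \textbf{(b)},
it becomes a polynomial when multiplied by some differences $\pi_{v'}-\pi_v$.
No variable divides such a difference, so $\Omega_S^{(r)}$ is itself a
polynomial.
\end{proof}

\begin{example}
Let $S=\{3,4\}$ and $n=p=2$. The component of $A\otimes\QQ$ of degree $(1,2,1)$
is spanned by $z_{1,3}z_{2,4}\pm z_{1,4}z_{2,3}$. On these two vectors,
$C_2(t)$ has the eigenvalues $(t+1)(t+4)$ and $(t+2)(t+3)$, which agree modulo
$2$. The resulting two-dimensional generalized eigenspace accounts for the
coefficient $2$ in Example \ref{exa.3412}.
\end{example}

\subsection{Telling the polynomials apart}

The next lemma amounts to Gansner's formula for reverse plane partitions
\cite{Gansne81}. It also follows at once from our recursion.

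\begin{lemma}
\label{lem.spec}The substitution $x_i^{(h)}\mapsto t_i$ (for all $i$ and $h$)
sends $\Omega_S^{(r)}$ to
\[
\prod_{(u,v)\in\Inv S}\frac{t_u^n-t_v^n}{t_u-t_v}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.spec}.]
The substitution sends every $K_c(h)$ to $(t_c^n-t_{c+1}^n)/(t_c-t_{c+1})$. It
therefore turns $\eta_c$ into the exchange of $t_c$ and $t_{c+1}$. Now use
Lemma \ref{lem.rec} and induction on $|\lambda(S)|$.
\end{proof}

It is convenient to divide $\Omega_S^{(r)}$ by its term of lowest height. Let
$k=|S|$. Subtracting $i$ from each entry in row $i$ turns the tableaux in
$\SSYT(\lambda(S))$ into the \emph{reverse plane partitions} of shape
$\lambda(S)$. These are the maps $P:\lambda(S)\to\NN$ that increase weakly
along rows and columns. Hence $Z_S^{(r)}$ is a Laurent monomial times
\begin{equation}
Y_S^{(r)}=\sum_P\ \prod_{(i,j)\in\lambda(S)}\ \prod_{h=0}^{P(i,j)-1}
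q_{k-i+j}^{(r+k+j+h)}, \label{eq.Y}
\end{equation}
and $\Omega_S^{(r)}$ is a Laurent monomial times
\begin{equation}
N_S^{(r)}=Y_S^{(r)}\prod_{(u,v)\in\Inv S}(1-\theta_u\cdots\theta_{v-1}).
\label{eq.N}
\end{equation}
By Theorem \ref{thm.dim}, the power series $N_S^{(r)}$ is a polynomial in the
$q$'s. Its constant term is $1$. For the single cell on diagonal $c$, it is
\[
L_c(r)=\sum_{h=0}^{n-1}q_c^{(r+c+1)}\cdots q_c^{(r+c+h)},
\]
which is thus an associate of $K_c(r)$ in $R$.

\begin{lemma}
\label{lem.distinct}Assume that $\lambda(S)$ is nonempty, and that
$\Omega_S^{(r)}$ and $\Omega_{S'}^{(r')}$ are associates in $R$. Then $S=S'$
and $r\equiv r'\bmod n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.distinct}.]
The factors in Lemma \ref{lem.spec} are nonunits of the Laurent polynomial ring
in the $t_i$, and factors belonging to different pairs are coprime. So
$\Inv S=\Inv S'$. If $u$ is the smallest number occurring in $\Inv S$, then
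$S=[u-1]\cup\{v\mid(u,v)\in\Inv S\}$. Hence $S=S'$.

Two polynomials in the $q$'s with constant term $1$ are associates in $R$ only
if they are equal. Thus $N_S^{(r)}=N_S^{(r')}$. Since $n\geq2$, the product in
\eqref{eq.N} has no linear terms. So the linear part of $N_S^{(r)}$ is the sum
of the $q_{k-i+j}^{(r+k+j)}$ over the corners $(i,j)$. The corners lie on
distinct diagonals, so this sum determines $r$ modulo $n$.
\end{proof}

\subsection{Irreducibility}

We begin with a single cell. The polynomial $L_c(r)$ has the form
$1+q_c^{(r+c+1)}g$, where $g\neq0$ does not involve $q_c^{(r+c+1)}$. It is
therefore irreducible, and $K_c(r)$ is prime in $R$.

\begin{lemma}
\label{lem.nodiv}Assume that $\lambda=\lambda(S)$ has at least two cells, and
has a corner $(i,j)$ on diagonal $c$. Then no $K_c(r')$ divides
$\Omega_S^{(r)}$ in $R$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.nodiv}.]
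Suppose otherwise. Then $L=L_c(r')$ divides $N_S^{(r)}$ in the polynomial ring
in the $q$'s. Regard $Y_S^{(r)}$ as a power series in the variables
$q_{c'}^{(h)}$ with $c'\neq c$. By \eqref{eq.N}, each of its coefficients is a
multiple of $L$ in the ring
\[
\mathcal{O}=\QQ\left[q_c^{(1)},\ldots,q_c^{(n)},\ (1-\theta_c)^{-1}\right].
\]
We shall compute two of these coefficients from \eqref{eq.Y}. Note that every
cell on diagonal $c$ other than $(i,j)$ has a right neighbor in $\lambda$,
which lies on diagonal $c+1$.

The constant coefficient comes from the $P$ that vanish off diagonal $c$. Such
a $P$ vanishes everywhere except at $(i,j)$, where its value is arbitrary. So
this coefficient is
\begin{equation}
L_c(r+i-1)/(1-\theta_c). \label{eq.first}
\end{equation}

Since $\lambda$ has at least two cells, $(i,j)\neq(1,1)$. Set
\[
\Gamma=\begin{cases}
\{(i',j-1)\in\lambda\mid i'\geq i\}, & \text{if }j\geq2;\\
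\{\text{cells in row }i-1\text{ of }\lambda\}, & \text{if }j=1.
\end{cases}
\]
The cells of $\Gamma$ lie on distinct diagonals, all different from $c$.
Because $(i,j)$ is a corner, each of them is the last cell of its diagonal, and
$\Gamma\cup\{(i,j)\}$ is closed under moving right or down within $\lambda$.

Consider the monomial contributed to \eqref{eq.Y} by entries $1$ in the cells
of $\Gamma$. A reverse plane partition $P$ that contributes to its coefficient
has entry sum $1$ on each diagonal meeting $\Gamma$, and entry sum $0$ on all
other diagonals except $c$. Entries increase weakly along diagonals, so $P$
agrees with the indicator function of $\Gamma$ off diagonal $c$. If $j\geq2$,
then $P$ vanishes on diagonal $c+1$, and hence on all of diagonal $c$ except
$(i,j)$. If $j=1$, then $(i,j)$ is the only cell of diagonal $c$. In both cases
the sole remaining condition is $P(i,j)\geq1$. So this coefficient is
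\begin{equation}
q_c^{(r+c+i)}L_c(r+i)/(1-\theta_c). \label{eq.second}
\end{equation}

The irreducible polynomial $L$ divides no variable. It does not divide
$1-\theta_c$ either, as the latter is irreducible of larger degree. Since $L$
divides \eqref{eq.first} and \eqref{eq.second} in $\mathcal{O}$, it must be an
associate of both $L_c(r+i-1)$ and $L_c(r+i)$. As $n\geq2$, this contradicts
Lemma \ref{lem.distinct}.
\end{proof}

\begin{proposition}
\label{prop.prime}If $\lambda(S)$ is nonempty, then $\Omega_S^{(r)}$ is prime
in $R$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.prime}.]
We use induction on $|\lambda(S)|$; the case of one cell was settled above. Let
$|\lambda(S)|\geq2$. Choose a corner, let $c$ be its diagonal, and set
$S'=s_c(S)$. Let $R_c$ be the ring obtained from $R$ by inverting
$K_c(1),\ldots,K_c(n)$.

The substitution $x\mapsto\eta_c(x)$ fixes every $K_c(h)$. This is Theorem
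\ref{thm.main} \textbf{(b)} for $w=s_c$ and $k=c$, combined with Example
\ref{exa.cell}. By Lemma \ref{lem.gauge} \textbf{(a)}, the substitution
therefore defines an endomorphism of $R_c$ whose square is the identity. So it
is an automorphism of $R_c$.

By the induction hypothesis, $\Omega_{S'}^{(r)}$ is prime in $R$. Since
$c\in S'$, Lemma \ref{lem.distinct} shows that it is not an associate of any
$K_c(h)$. Hence it stays prime in $R_c$. By Lemma \ref{lem.rec} (applied to
$S'$), the element $\Omega_S^{(r)}$ is then prime in $R_c$ too. As $R$ is a
unique factorization domain, $\Omega_S^{(r)}$ is a prime of $R$ times a product
of $K_c(h)$'s. Lemma \ref{lem.nodiv} shows that this product is empty.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm.main}.]
Parts \textbf{(a)} and \textbf{(b)} are Proposition \ref{prop.ab}.

\textbf{(c)} Polynomiality and nonnegativity were proved in Theorem
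\ref{thm.dim}. Each $\omega_c^{(r)}(e)$ has degree $-1$, and each factor of
$\Pi_S$ has degree $n$. This gives the degree of $\Omega_S^{(r)}$. The sum of
its coefficients is found by setting all $t_i=1$ in Lemma \ref{lem.spec}.

\textbf{(d)} No $t_i$ divides the product in Lemma \ref{lem.spec}, so no
variable divides $\Omega_S^{(r)}$. Proposition \ref{prop.prime} thus shows that
$\Omega_S^{(r)}$ is irreducible in the polynomial ring when $\lambda(S)$ is
nonempty. By Lemma \ref{lem.distinct}, those of the four $\Omega$'s in part
\textbf{(a)} that differ from $1$ are pairwise nonassociate. Hence the
numerator and the denominator are coprime.
\end{proof}

\section{\label{sect.fin}Final remarks}

\subsection{Aside: The combinatorial $R$-matrix}

An identity between subtraction-free rational expressions remains true in every
semifield (see \cite[\S 2.1]{BeFoZe96} or \cite[Remark 3.16]{Grinbe21}). Thanks
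to part \textbf{(c)} of Theorem \ref{thm.main}, this applies to parts
\textbf{(a)} and \textbf{(b)}. Take the semifield $(\ZZ,\min,+)$. There, $\eta$
becomes the combinatorial $R$-matrix of one-row crystals
\cite{HHIKTT01,Yamada01}, up to the convention for ordering tensor factors. The
integer $x_i^{(r+i)}$ counts the letters $r$ in the $i$-th factor, whose length
is $|x_i|=\sum_rx_i^{(r)}$.

So every composition of these combinatorial $R$-matrices is given by four
minima, each taken over the monomials of an $\Omega_S^{(r)}$. When the
permutation only moves longer factors to the left past shorter ones, the minima
can be taken directly over tableaux.

\begin{corollary}
\label{cor.trop}Let $x$ be a list of $m$ tuples in $\ZZ^n$, let
$w\in\mathfrak{S}_m$, and let $y=x^w$ be computed in $(\ZZ,\min,+)$. Assume
that $|x_u|\leq|x_v|$ whenever $u<v$ and $w^{-1}(u)>w^{-1}(v)$. Then the minima
\[
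\tau_k^{(r)}=\min_{T\in\SSYT(\lambda(S_k))}\ \sum_{(i,j)\in\lambda(S_k)}
\left(\sum_{h=1}^{T(i,j)-1}x_{c+1}^{(r+c+h)}
-\sum_{h=0}^{T(i,j)-1}x_c^{(r+c+h)}\right)
\]
exist, where $c$ stands for $k-i+j$, and we have
\[
y_k^{(r+k)}=x_{w(k)}^{(r+w(k))}+\tau_k^{(r+1)}-\tau_k^{(r)}
-\tau_{k-1}^{(r+1)}+\tau_{k-1}^{(r)}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor.trop}.]
Let $S=S_k$. In $\widehat{R}$, we have
\[
Z_S^{(r)}\prod_{(u,v)\in\Inv S}\pi_u=\Omega_S^{(r)}\prod_{(u,v)\in\Inv S}\
\sum_{h\geq0}(\pi_v/\pi_u)^h.
\]
All coefficients are nonnegative, so no monomials cancel. By our assumption,
the tropical value $|x_v|-|x_u|$ of each $\pi_v/\pi_u$ is nonnegative. Hence
the least tropical value of a monomial on the left exists, and it equals the
tropical value of $\Omega_S^{(r)}$. In other words, the latter is
$\tau_k^{(r)}+\sum_{(u,v)\in\Inv S}|x_u|$. The added sum does not depend on
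$r$, so it cancels from Theorem \ref{thm.main} \textbf{(a)}.
\end{proof}

The reflection $x_i^{(r)}\mapsto x_{m+1-i}^{(-r)}$ conjugates $\eta_c$ into
$\eta_{m-c}$. It carries Corollary \ref{cor.trop} to a formula for the case in
which all the inequalities $|x_u|\leq|x_v|$ are reversed. These two formulas
suffice for any $w$ and any $x$: the first sorts the factors by decreasing
length, and the second takes the sorted list to any other order.

\subsection{Affine permutations}

Kajiwara, Noumi and Yamada \cite{KaNoYa02} extend the action to the affine
symmetric group. One can describe this extension by letting a generator act on
a doubly infinite list $(x_i)_{i\in\ZZ}$, applying $\eta$ at all positions of
one residue class modulo $m$. After $\ell$ such steps, the tuple in position
$k$ depends only on the tuples and the exchanges inside the window
$\{k-\ell,\ldots,k+\ell\}$. Theorem \ref{thm.main} \textbf{(a)}, applied to
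this window, therefore gives a closed formula for the affine action as well. We
make no claim about irreducibility once periodicity is imposed on the $x_i$.

\subsection{Questions on $\Omega_S$}

For hook shapes, Chepuri and Lin \cite{CheLin20} interpret their polynomials by
finite combinatorial models. For general shapes, we have an infinite sum over
tableaux, a finite determinant and a dimension formula.

\begin{question}
\label{quest.count}By Theorem \ref{thm.main} \textbf{(c)}, the polynomial
$\Omega_S^{(r)}$ is a sum of $n^{|\lambda(S)|}$ monomials. Is there a natural
rule that assigns these monomials to the fillings of $\lambda(S)$ by
$0,1,\ldots,n-1$?
\end{question}

For $n=p$, such fillings index the monomial basis of $\overline{A}$, but this
basis is not adapted to the spaces $\overline{A}[\nu,\ell]$ in general. An
answer to the following weaker question would already remove the assumption on
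the lengths from Corollary \ref{cor.trop}.

\begin{question}
What are the vertices of the Newton polytope of $\Omega_S^{(r)}$?
\end{question}

\end{document}
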